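\documentclass[journal,twocolumn,10pt,twoside]{IEEEtran}
\usepackage{cite}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\RC}{R_{\mathrm{C}}}

\begin{document}
\title{A Greedy Proof of the Rate-Distortion-Perception Theorem for the Conditional-Distribution Perception Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Salehkalaibar, Chen, Khisti, and Yu determined the rate-distortion-perception function of a memoryless source when no randomness is shared and perception is measured by an optimal transport cost conditioned on the encoder output. This paper gives an elementary proof of their theorem. Messages are created one at a time from the part of the source distribution that has not yet been encoded, and the law of large numbers shows that each message has acceptable distortion and perception loss. The proof uses no random codebook, soft covering, or continuity estimate, and it treats zero and positive loss constraints together. The same construction applies to square-integrable vector sources under squared error distortion, with any continuous transport cost and with the reconstruction confined to any Borel set that carries the source.
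\end{abstract}

\section{Introduction}

The rate-distortion-perception (RDP) framework of Blau and Michaeli \cite{BM19} asks a lossy code to reproduce the distribution of the source as well as its realization. Coding theorems for this framework depend on how the distributions are compared and on the randomness available to the terminals \cite{TW21,Wagner22}. In learned compression, Mentzer et al.\ \cite{Mentzer20} compared the source and the reconstruction conditionally on the encoder output. Salehkalaibar, Chen, Khisti, and Yu \cite{SCKY24} found the resulting RDP function in the absence of shared randomness. Their main result is a single-letter formula for finite alphabets \cite[Theorem 1]{SCKY24}, which they extend to square-integrable sources with quadratic losses \cite[Theorem 3]{SCKY24}.

The achievability proof in \cite{SCKY24} starts from a coding theorem of Atif, Sohail, and Pradhan \cite{ASP23}, itself proved with the likelihood encoder (see \cite{SCP16}). That theorem makes the posterior of the source given the message close in total variation to a product distribution. Continuity estimates transfer the two losses from the product distribution to the posterior, and convexity of the RDP function supplies room for the errors. Zero distortion and zero perception loss are handled separately. Continuous sources are then reduced to finite ones by quantization, with a further argument for restricted reconstruction alphabets.

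A recent overview \cite{CK26} refers to \cite{SCKY24} for the theorem, and we know of no other proof for general losses. For quadratic losses and unrestricted reconstruction, a shorter route is known. One takes a conventional rate-distortion code and interpolates between the conditional mean and a posterior sample \cite{FMM21,YWL22}; see \cite{QCYX25,CK26}. That route relies on Euclidean structure and does not give the finite alphabet theorem.

Our starting point is that the posterior does not have to be close to a product distribution. It suffices that it be at most a constant times one, because reweighting by a bounded factor preserves the law of large numbers. Posteriors of this kind can be produced greedily. The contributions are the following.
\begin{itemize}
\item We prove the finite alphabet theorem for all $D\geq0$ and $P\geq0$ (Theorem~\ref{thm:finite}). Achievability consists of one averaging argument (Lemma~\ref{lem:piece}), applied repeatedly. No result of \cite{SCKY24} and no other coding theorem is used.
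\item We obtain the continuous alphabet theorem, including its restricted version, from the same lemma (Theorem~\ref{thm:cont}). Only the treatment of a rare escape event changes. The transport cost may be any continuous one, whereas \cite{SCKY24} takes it to be quadratic.
\end{itemize}

Several ingredients have a history. Adding messages for as long as enough probability remains is Feinstein's maximal code idea \cite{Feinstein54}, which Csisz\'ar and K\"orner apply to the backward channel to prove the rate-distortion theorem \cite{CK11}. Subtracting slices from a residual distribution is the mechanism of greedy rejection sampling \cite{HJMR10}. A different construction without random coding, for channel resolvability, appears in \cite{TaW25}. The stability of product measures under conditioning on events that are not too unlikely underlies \cite{Marton86}. Posterior sampling \cite{YWYML21} and optimal transport \cite{SLY15,FMM21} are established decoding tools. Our converse is the standard one, as in \cite{SCKY24}. What we add is the way these ideas are combined in Lemma~\ref{lem:piece}, where a single bounded reweighting controls both losses.

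Section~\ref{sec:form} sets up the problem. Sections~\ref{sec:finite} and~\ref{sec:cont} state the results for finite and continuous alphabets, and Section~\ref{sec:concl} concludes. The full proofs are in the appendices.

Notation: Logarithms are binary, so information and codeword length are both measured in bits. We write $[1:n]=\{1,\ldots,n\}$ and $y^+=\max\{y,0\}$, and $\mathbf{1}\{\cdot\}$ is an indicator. For a measure $\nu$ and a function $f\geq0$, the measure with density $f$ relative to $\nu$ is $f\nu$. Functions are assumed measurable.

\section{Problem Formulation}\label{sec:form}

\subsection{System Model}

The source $X^n=(X(1),\ldots,X(n))$ is i.i.d.\ with distribution $p_X$ on $\mathcal{X}$, which is a finite set or a Borel subset of $\mathbb{R}^L$. An encoder $p_{M|X^n}$ produces a word $M$, of length $\ell(M)$, from a binary prefix code. A decoder $p_{\hat X^n|M}$ produces $\hat X^n\in\mathcal{X}^n$. The two terminals randomize independently, so $X^n\leftrightarrow M\leftrightarrow\hat X^n$ is a Markov chain.

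The distortion measure $\Delta$ and the transport cost $c$ map $\mathcal{X}^2$ to $[0,\infty)$ and vanish on the diagonal. When $\mathcal{X}\subseteq\mathbb{R}^L$, we take $c$ to be the restriction of a nonnegative continuous function on $\mathbb{R}^L\times\mathbb{R}^L$. Both are extended to sequences by summing over coordinates. For distributions $\mu,\hat\mu$ on $\mathcal{X}^n$, put
\begin{align}
\Delta(\mu,\hat\mu)&=\int\Delta\,d(\mu\times\hat\mu),\\
\phi(\mu,\hat\mu)&=\inf_{\pi\in\Pi(\mu,\hat\mu)}\int c\,d\pi,
\end{align}
where $\Pi(\mu,\hat\mu)$ is the set of couplings. If a message has posterior $\mu$ and is decoded by drawing from $\hat\mu$, these are its conditional distortion and its perception loss.

\subsection{Rate-Distortion-Perception Function}

\begin{definition}[\cite{SCKY24}]\label{def:op}
The operational RDP function $\RC(D,P)$ is the infimum of $\frac1n\E[\ell(M)]$ over all $n$ and all codes with
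\begin{align}
\E[\Delta(X^n,\hat X^n)]&\leq nD,\label{eq:opD}\\
\E[\phi(p_{X^n|M}(\cdot|M),p_{\hat X^n|M}(\cdot|M))]&\leq nP.\label{eq:opP}
\end{align}
\end{definition}

Call a pair $(U,\hat X)$, with $\hat X\in\mathcal{X}$, \emph{feasible} for $(D,P)$ if $X\leftrightarrow U\leftrightarrow\hat X$ is a Markov chain and
\begin{align}
\E[\Delta(X,\hat X)]&\leq D,\\
\E[\phi(p_{X|U}(\cdot|U),p_{\hat X|U}(\cdot|U))]&\leq P.
\end{align}
The informational RDP function is
\begin{align}
R(D,P)=\inf\{I(X;U):(U,\hat X)\text{ feasible}\}.
\end{align}

Besides basic properties of entropy and mutual information, we use three standard facts.
\begin{enumerate}
\item[(F1)] Averages of i.i.d.\ integrable random variables converge to their mean in $L^1$, and hence in probability.
\item[(F2)] If $I(X;U)<\infty$, then $p_{XU}$ has a density $\lambda$ relative to $p_X\times p_U$. Moreover, $p_{X|U}(\cdot|u)=\lambda(\cdot,u)p_X$ for almost every $u$, and $\log\lambda(X,U)$ is integrable with mean $I(X;U)$.
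\item[(F3)] For a nonnegative continuous cost on a Polish space and two marginals depending measurably on a parameter, an optimal coupling can be chosen measurably in that parameter \cite[Corollary 5.22]{Villani09}.
\end{enumerate}
The last two serve only to admit general alphabets. If $X$ and $U$ take finitely many values, then $\lambda(x,u)=p_{X|U}(x|u)/p_X(x)$, and (F3) merely says that a bounded linear program has a solution.

\section{Finite Alphabet Sources}\label{sec:finite}

The first result is \cite[Theorem 1]{SCKY24}.

\begin{theorem}\label{thm:finite}
If $\mathcal{X}$ is finite, then for all $D\geq0$ and $P\geq0$,
\begin{align}
\RC(D,P)=R(D,P).
\end{align}
\end{theorem}
\begin{IEEEproof}
The proof is in Appendix~\ref{app:finite}; its plan is as follows. Any part of $p_X^n$ with mass at least $\eta$ contains a piece of mass about $2^{-nI(X;U)}$ which, after normalization, is at most $2/\eta$ times a product distribution $p^n_{X|U}(\cdot|u^n)$. Such a piece can serve as the posterior of a message, with both losses at most $1+\eta$ times their targets. We remove pieces until mass $2\eta$ remains and encode the remainder losslessly. The remainder incurs no loss, which pays for the factor $1+\eta$.
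\end{IEEEproof}

\begin{remark}
It is noted in \cite[Remark 1]{SCKY24} that the perception constraint may be imposed on every message. Our proof gives this for both constraints. Given a feasible pair, toss an independent coin, and with probability $\eta$ replace both $U$ and $\hat X$ by $X$. Include the outcome of the toss in $U$. The new pair is feasible for $((1-\eta)D,(1-\eta)P)$, and $I(X;U)$ grows by at most $\eta H(X)$. In the code of Appendix~\ref{app:finite} built from this pair, every message has conditional distortion at most $(1-\eta^2)nD$ and perception loss at most $(1-\eta^2)nP$. Now let $\eta\to0$.
\end{remark}

\begin{remark}
The lossless escape uses the variable-length coding allowed by Definition~\ref{def:op}. We do not obtain the total variation approximation of \cite{ASP23}, which the theorem does not require.
\end{remark}

\section{Continuous Alphabet Sources}\label{sec:cont}

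The second result contains \cite[Theorem 3]{SCKY24} and its extension to restricted alphabets \cite[Appendix G]{SCKY24}. Below, $W_2^2$ denotes $\phi$ for the cost $c(x,\hat x)=\|x-\hat x\|^2$.

\begin{theorem}\label{thm:cont}
Let $\mathcal{X}\subseteq\mathbb{R}^L$ be Borel, $\E[\|X\|^2]<\infty$, and $\Delta(x,\hat x)=\|x-\hat x\|^2$. Then for all $D>0$ and $P\geq0$,
\begin{align}
\RC(D,P)=R(D,P).\label{eq:cont}
\end{align}
If also $\mathcal{X}=\mathbb{R}^L$ and $\phi=W_2^2$, then
\begin{align}
R(D,P)=R'(D,P).\label{eq:alt}
\end{align}
Here $R'(D,P)$ is the infimum of $I(X;U')$ over Markov chains $X\leftrightarrow U'\leftrightarrow\hat X'$ for which $V=X-U'$ and $\hat V=\hat X'-U'$ satisfy
\begin{align}
&\E[V|U']=\E[\hat V|U']=0\quad\text{almost surely},\label{eq:alt1}\\
&\E[\|V\|^2]+\E[\|\hat V\|^2]\leq D,\label{eq:alt2}\\
&\E[W_2^2(p_{V|U'}(\cdot|U'),p_{\hat V|U'}(\cdot|U'))]\leq P.\label{eq:alt3}
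\end{align}
\end{theorem}
\begin{IEEEproof}
The proof is in Appendix~\ref{app:cont}. For \eqref{eq:cont}, we keep the code of Theorem~\ref{thm:finite} and replace the lossless escape by a fixed scalar quantizer followed by posterior sampling. For \eqref{eq:alt}, we use the interpolation of \cite{FMM21,YWL22}.
\end{IEEEproof}

\section{Conclusion}\label{sec:concl}

The RDP theorem for the conditional-distribution perception measure follows from the law of large numbers and a greedy decomposition of the source distribution. Since the losses are controlled by domination, they need not be bounded, and finite and continuous sources can share one argument. The setting with shared randomness, left open in \cite{SCKY24}, is not addressed here.

\appendices

\section{Proof of Theorem~\ref{thm:finite}}\label{app:finite}

\underline{\textit{Achievability}}: Fix a pair $(U,\hat X)$ that is feasible for $(D,P)$ and has $I(X;U)<\infty$. Fix $\eta\in(0,\frac12)$, and let
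\begin{align}
\gamma=2^{n(I(X;U)+\eta)}.
\end{align}
The next lemma creates one message. In it, $r(x^n)$ is the probability that $x^n$ has not yet been assigned a message, and $a(x^n)$ is the probability that it is assigned the new one. The alphabet need not be finite.

\begin{lemma}\label{lem:piece}
The following holds for all sufficiently large $n$. For every $r:\mathcal{X}^n\to[0,1]$ with $\E[r(X^n)]\geq\eta$, there are a function $a$ and a distribution $\hat\mu$ on $\mathcal{X}^n$ such that
\begin{align}
0\leq a\leq r,\qquad \E[a(X^n)]\geq\frac{\eta}{2\gamma},\label{eq:mass}
\end{align}
and the distribution $\mu=a\,p_X^n/\E[a(X^n)]$ satisfies
\begin{align}
\Delta(\mu,\hat\mu)\leq(1+\eta)nD,\quad
\phi(\mu,\hat\mu)\leq(1+\eta)nP.\label{eq:good}
\end{align}
\end{lemma}
\begin{IEEEproof}
Given $U$, draw $X$ from $p_{X|U}$ and, independently, draw $(\tilde X,\hat X)$ from an optimal coupling of $p_{X|U}$ and $p_{\hat X|U}$, chosen by (F3). This preserves the distribution of $(X,U,\hat X)$, so
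\begin{align}
\E[\Delta(X,\hat X)]\leq D,\qquad \E[c(\tilde X,\hat X)]\leq P.\label{eq:quad}
\end{align}
Take $n$ independent copies of $(U,X,\tilde X,\hat X)$, and set
\begin{align}
Z=\bigg(\frac{\Delta(X^n,\hat X^n)}{nD}-1\bigg)^{\!+}
+\bigg(\frac{c(\tilde X^n,\hat X^n)}{nP}-1\bigg)^{\!+}.
\end{align}
A term with zero denominator is omitted; by \eqref{eq:quad}, its numerator is zero almost surely. Thus, almost surely,
\begin{align}
\Delta(X^n,\hat X^n)\leq(1+Z)nD,\quad
c(\tilde X^n,\hat X^n)\leq(1+Z)nP.\label{eq:Z}
\end{align}
Write $\lambda(x^n,u^n)=\prod_{t}\lambda(x(t),u(t))$, with $\lambda$ as in (F2). By (F1), both $\E[Z]$ and $\Prob\{\lambda(X^n,U^n)>\gamma\}$ tend to zero. Take $n$ large enough that
\begin{align}
\Prob\{\lambda(X^n,U^n)>\gamma\}+4\eta^{-3}\E[Z]<\eta/2.\label{eq:n}
\end{align}
This condition does not involve $r$.

Now let $r$ be given, and define
\begin{align}
b(x^n,u^n)&=r(x^n)\mathbf{1}\{\lambda(x^n,u^n)\leq\gamma\},\\
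\theta(u^n)&=\E[b(X^n,U^n)\,|\,U^n=u^n],\\
z(u^n)&=\E[Z\,|\,U^n=u^n].
\end{align}
Since $\E[\theta(U^n)]\geq\eta-\Prob\{\lambda(X^n,U^n)>\gamma\}$, \eqref{eq:n} gives
\begin{align}
\E[\theta(U^n)-4\eta^{-3}z(U^n)]>\eta/2.
\end{align}
Hence we can fix $u^n$ with $\theta(u^n)-4\eta^{-3}z(u^n)>\eta/2$, outside the null set where the conditional forms of (F2) and \eqref{eq:Z} fail. Drop $u^n$ from the notation. As $z\geq0$ and $\theta\leq1$,
\begin{align}
\theta>\eta/2,\qquad z<\eta^3/4<\eta\theta^2.\label{eq:theta}
\end{align}
Put $a=b\lambda/\gamma$. Then $0\leq a\leq r$ and $a\,p_X^n=\gamma^{-1}b\,p^n_{X|U}(\cdot|u^n)$. Therefore $\E[a(X^n)]=\theta/\gamma$, which proves \eqref{eq:mass}, and
\begin{align}
\mu=\theta^{-1}b\,p^n_{X|U}(\cdot|u^n).
\end{align}

Given $U^n=u^n$, the sequence $X^n$ is independent of $(\tilde X^n,\hat X^n)$, and both $X^n$ and $\tilde X^n$ have distribution $p^n_{X|U}(\cdot|u^n)$. Reweight the conditional distribution of $(X^n,\tilde X^n,\hat X^n)$ by
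\begin{align}
\frac{b(X^n)}{\theta}\cdot\frac{b(\tilde X^n)}{\theta},
\end{align}
and call the result $Q$. Each factor has conditional mean one, so $Q$ is a probability distribution. Under $Q$, the sequence $X^n$ is still independent of $(\tilde X^n,\hat X^n)$, and both $X^n$ and $\tilde X^n$ have distribution $\mu$. Let $\hat\mu$ be the distribution of $\hat X^n$ under $Q$. Then $(X^n,\hat X^n)$ is the independent coupling of $\mu$ and $\hat\mu$, and $(\tilde X^n,\hat X^n)$ is another coupling of them. Consequently,
\begin{align}
\Delta(\mu,\hat\mu)&=\E_Q[\Delta(X^n,\hat X^n)],\\
\phi(\mu,\hat\mu)&\leq\E_Q[c(\tilde X^n,\hat X^n)].
\end{align}
The weight is at most $\theta^{-2}$, so $\E_Q[Z]\leq z/\theta^2<\eta$ by \eqref{eq:theta}. Now \eqref{eq:Z} gives \eqref{eq:good}.
\end{IEEEproof}

We build the code by repeating the lemma. Let $N=\lceil2\gamma/\eta\rceil$ and $r_0=1$. For $m=1,\ldots,N$, apply the lemma to $r_{m-1}$ to obtain $a_m$, $\mu_m$, and $\hat\mu_m$. Scale $a_m$ down so that
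\begin{align}
\E[a_m(X^n)]=(1-2\eta)/N,
\end{align}
which is possible by \eqref{eq:mass} and does not change $\mu_m$. Set $r_m=r_{m-1}-a_m$. The lemma applies at every step, because $0\leq r_m\leq1$ and $\E[r_m(X^n)]\geq2\eta$. At the end,
\begin{align}
a_1+\cdots+a_N+r_N=1,\qquad\E[r_N(X^n)]=2\eta.
\end{align}

On input $x^n$, the encoder selects index $m$ with probability $a_m(x^n)$ and \emph{escapes} with probability $r_N(x^n)$. A flag bit tells the decoder which case occurred. An index is sent with $\lceil\log N\rceil$ further bits, and the decoder then draws $\hat X^n$ from $\hat\mu_m$. By Bayes' rule, the posterior of $X^n$ given index $m$ is $\mu_m$. Since
\begin{align}
(1-2\eta)(1+\eta)<1-\eta,\label{eq:slack}
\end{align}
it follows from \eqref{eq:good} that the indices contribute at most $(1-\eta)nD$ to the left side of \eqref{eq:opD} and at most $(1-\eta)nP$ to that of \eqref{eq:opP}.

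We now use the finiteness of $\mathcal{X}$. On escape, the encoder sends $x^n$ with $n\lceil\log|\mathcal{X}|\rceil$ bits, and the decoder outputs it. Both losses are then zero, so \eqref{eq:opD} and \eqref{eq:opP} hold. The rate is at most
\begin{align}
\frac{1+\lceil\log N\rceil}{n}+2\eta\lceil\log|\mathcal{X}|\rceil,
\end{align}
and the first term tends to $I(X;U)+\eta$. Letting $n\to\infty$ and then $\eta\to0$ gives $\RC(D,P)\leq I(X;U)$. Taking the infimum over feasible pairs gives $\RC(D,P)\leq R(D,P)$.

\underline{\textit{Converse}}: This part holds for either kind of alphabet. Take a code satisfying \eqref{eq:opD} and \eqref{eq:opP}. Let $T$ be uniform on $[1:n]$ and independent of $(X^n,M,\hat X^n)$, and put $X=X(T)$, $\hat X=\hat X(T)$, and $U=(M,T)$. Then $X\sim p_X$, the chain $X\leftrightarrow U\leftrightarrow\hat X$ is Markov, and $\E[\Delta(X,\hat X)]\leq D$. A coupling of two sequences couples each pair of coordinates, so for every $m$,
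\begin{align}
\sum_{t=1}^n\phi(p_{X(t)|M=m},p_{\hat X(t)|M=m})
\leq\phi(p_{X^n|M=m},p_{\hat X^n|M=m}).
\end{align}
Averaging over $m$ shows that $(U,\hat X)$ is feasible. Finally, $X$ is independent of $T$ and the source symbols are independent, so
\begin{align}
nI(X;U)&=\sum_{t=1}^nI(X(t);M)\leq I(X^n;M)\nonumber\\
&\leq H(M)\leq\E[\ell(M)],
\end{align}
where the last step uses the prefix condition. Hence $R(D,P)\leq\RC(D,P)$.

\section{Proof of Theorem~\ref{thm:cont}}\label{app:cont}

\subsection{Proof of \eqref{eq:cont}}

The converse and the construction through \eqref{eq:slack} apply unchanged, so only the escape needs attention. Let $s=\sqrt{D/(2L)}$. Describe $x\in\mathbb{R}^L$ by the integers $\lfloor x_i/s\rfloor$, $i\in[1:L]$, writing each as a sign bit followed by its absolute value in unary. This is a prefix code of length
\begin{align}
\kappa(x)\leq\sum_{i=1}^L\big(|x_i|/s+3\big).
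\end{align}
Thus $\E[\kappa(X)^2]$ is finite and does not depend on $n$ or $\eta$. Two points with the same description are at squared distance at most $Ls^2=D/2$.

On escape, the encoder describes each $X(t)$ in this way, and the decoder draws $\hat X^n$ from the posterior $p_{X^n|M}(\cdot|M)$. The output lies in $\mathcal{X}^n$ and the perception loss is zero, so \eqref{eq:opP} holds. Almost surely $\hat X(t)$ has the same description as $X(t)$, so the distortion on escape is at most $nD/2$. By \eqref{eq:slack},
\begin{align}
\E[\Delta(X^n,\hat X^n)]<(1-\eta)nD+2\eta\cdot\frac{nD}{2}=nD.\label{eq:strict}
\end{align}
By the Cauchy--Schwarz inequality, the descriptions add
\begin{align}
\frac1n\sum_{t=1}^n\E[\kappa(X(t))\mathbf{1}\{\text{escape}\}]
\leq\sqrt{2\eta\,\E[\kappa(X)^2]}
\end{align}
to the rate. Letting $n\to\infty$ and then $\eta\to0$ gives $\RC(D,P)\leq I(X;U)$, which proves \eqref{eq:cont}.

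The prefix code just constructed may be countably infinite. If a finite one is wanted, fix $n$, merge all escape words longer than $k$ into the shortest of them, and decode that word by posterior sampling. The rate and the perception loss do not increase. The distortion grows by at most $4\E[\|X^n\|^2\mathbf{1}\{\text{merged}\}]$, which tends to zero as $k\to\infty$ and is absorbed by the strict inequality in \eqref{eq:strict}.

\subsection{Proof of \eqref{eq:alt}}

Any pair $(U',\hat X')$ admitted in $R'(D,P)$ is feasible. Indeed, $\E[\|X-\hat X'\|^2]=\E[\|V\|^2]+\E[\|\hat V\|^2]$ by \eqref{eq:alt1} and the Markov property, and $W_2$ is unchanged when both arguments are translated by the same vector. Hence $R(D,P)\leq R'(D,P)$.

Conversely, let $(U,\hat X)$ be feasible, and adjoin $\tilde X$ as in \eqref{eq:quad}. Set $U'=\E[X|U]$, $V=X-U'$, and
\begin{align}
\sigma^2=\E[\|V\|^2],\qquad\hat\sigma^2=\E[\|\hat X-U'\|^2].
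\end{align}
Given $U$, the vector $V$ has mean zero and is independent of $\hat X$, so $\sigma^2+\hat\sigma^2=\E[\|X-\hat X\|^2]\leq D$. Also $\E[\|\tilde X-U'\|^2]=\sigma^2$, so \eqref{eq:quad} and the triangle inequality in $L^2$ give $\sigma-\hat\sigma\leq\sqrt P$.

Choose $\alpha\in[0,1]$ with $\alpha\sigma=\min\{\sigma,\hat\sigma\}$. Let $\hat V$ be a conditionally independent copy of $\alpha V$ given $U'$, and let $\hat X'=U'+\hat V$. The Markov condition and \eqref{eq:alt1} hold, and \eqref{eq:alt2} follows from $(1+\alpha^2)\sigma^2\leq\sigma^2+\hat\sigma^2$. The coupling $(V,\alpha V)$ bounds the left side of \eqref{eq:alt3} by
\begin{align}
(1-\alpha)^2\sigma^2=\big((\sigma-\hat\sigma)^+\big)^2\leq P.
\end{align}
Since $I(X;U')\leq I(X;U)$, we conclude that $R'(D,P)\leq R(D,P)$.

\end{document}
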